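# Embedded eigenvalues of the δ-interaction on a hyperplane with a local deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator $-\Delta-\alpha\delta(\cdot-\Gamma)$ in $\mathbb R^{d+1}$, $d\ge1$, where $\alpha>0$ is constant and $\Gamma$ is the graph of a smooth compactly supported function. We prove that every point of the interval $(-\alpha^2/4,0)$ of the continuous spectrum is an eigenvalue for some graph that has no symmetry at all. We also prove that a subset of this interval can be placed in the point spectrum if and only if it is finite. This answers, in every dimension, a question of Exner on embedded eigenvalues of leaky structures. The main difficulty arises for $d\ge2$, where a continuum of outgoing waves must be cancelled by the shape of $\Gamma$ alone.

**Keywords:** leaky surface, δ-interaction, embedded eigenvalues, trapped modes, continuous spectrum of infinite multiplicity

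**MSC:** 35P05, 35J10, 47A75, 81Q10.

## 1. Introduction

### 1.1. Formulation of the problem

In the space $\mathbb R^{d+1}\ni(x,z)$, $d\ge1$, let
$$\Gamma_f=\{(x,z):z=f(x)\},\qquad f\in C_c^\infty(\mathbb R^d),$$
be a locally deformed hyperplane. For a constant $\alpha>0$ we consider the spectral problem
$$-\Delta u=Eu\ \text{ off }\Gamma_f,\qquad [u]=0,\quad[\partial_\nu u]=-\alpha u\ \text{ on }\Gamma_f,\tag{1.1}$$
where brackets denote jumps across $\Gamma_f$. We understand it as the integral identity
$$\int\nabla u\cdot\nabla v-\alpha\int_{\Gamma_f}uv=E\int uv\qquad\forall v\in H^1(\mathbb R^{d+1}).\tag{1.2}$$
The form on the left is closed and bounded below [2], so it defines a self-adjoint operator $H_f$. This operator models a leaky quantum wire for $d=1$ and a leaky surface for $d=2$.

The flat part of $\Gamma_f$ guides the waves
$$e^{i\xi\cdot x}e^{-\alpha|z|/2},\qquad |\xi|^2=E+\alpha^2/4.\tag{1.3}$$
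Cutting them off gives Weyl sequences, so the essential spectrum covers $[-\alpha^2/4,\infty)$. Hence every eigenvalue in $(-\alpha^2/4,0)$ is embedded. Its eigenfunction, a trapped mode, must excite none of the waves (1.3). There are two such waves for $d=1$ and a whole sphere of them for $d\ge2$.

Our main results are Theorems 8 and 9 in Section 4.4. The first produces a trapped mode at any prescribed energy in $(-\alpha^2/4,0)$, for a graph whose symmetry group is trivial. The second describes the sets of energies that can be trapped simultaneously.

### 1.2. Known results

Eigenvalues below $-\alpha^2/4$ were found for bent wires in [9] and for weakly deformed planes in [11]. Scattering by a locally deformed line was studied in [10].

Much less is known inside the continuous spectrum. Problem 7.17 of Exner's review [8] asks whether embedded eigenvalues of leaky structures can be excluded in general, and asks for examples if they cannot. For asymptotically straight wires, Dittrich [6] proved that the spectrum in $(-\alpha^2/4,0)$ is absolutely continuous apart from possible eigenvalues, and he left their existence undecided.

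Kondej and Krejčiřík [13] found embedded eigenvalues for two parallel lines with variable coupling. As in the method of [7], these eigenvalues are protected by a mirror symmetry, and they turn into resonances under a perturbation that breaks it. No graph with $f\ne0$ is symmetric under $z\mapsto-z$. We know of no published example of an embedded eigenvalue of $H_f$ in any dimension.

### 1.3. Tuning of the shape

For cylindrical waveguides, Nazarov [15, 16] showed how to keep an eigenvalue in the continuous spectrum by solving a fixed point equation for finitely many shape parameters. Agmon, Herbst and Maad Sasane [1] described the perturbations that preserve an embedded eigenvalue. Both theories rely on the finite multiplicity of the continuous spectrum.

For infinite multiplicity, persistence is known when a potential may be adjusted, see [1, Section 8] and [5]. Non-axisymmetric structures that trap water waves were built from stream surfaces of explicit solutions in [14]. In (1.1) there is no potential to adjust, and the coupling constant is fixed.

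We follow the tuning principle of [15, 16], but with a function as the parameter. First, we approximate by graphs a branched surface that is symmetric in $z$ and traps odd modes. Realizing spectral data through a limit model is an idea of Colin de Verdière [3]. The approximation breaks the symmetry and creates radiation. We then cancel all of this radiation by displacing the hyperplane in a distant annulus. As in Corvino's gluing method [4], the displacement is controlled by a weight that vanishes to infinite order at the boundary of the annulus. The mean value property of the Helmholtz equation prevents a loss of derivatives.

### 1.4. Plan of the paper

Section 2 gives a criterion for trapped modes, and Section 3 treats the limit problem. In Section 4 we turn the criterion into a fixed point equation, solve it and state the main theorems. Three propositions used there are proved in Sections 5 and 6. Section 7 verifies the assertions on symmetry and finiteness, and Section 8 collects final remarks.

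By dilation we assume $\alpha=2$ in all proofs. Functions are real unless stated otherwise. "Radial" means invariant under the action of $O(d)$ on $x$. We write $Z_L=\{(x,z):|x|<L\}$.

## 2. The Green operator and a criterion for trapped modes

### 2.1. Measures as perturbations

Let $\mu_f$ be twice the area measure of $\Gamma_f$, so that $\mu_0=2\delta(z)$. A compactly supported signed measure $\sigma$ is called *admissible* if $|\sigma|(B)\le C_0r^d$ for all balls $B$ of radius $r\le1$. We denote by $\|\sigma\|_*$ the norm of the map $u\mapsto\sigma u$ from $H^1(\mathbb R^{d+1})$ to $H^{-1}(\mathbb R^{d+1})$. The following fact is standard.

**Proposition 1.** *For admissible $\sigma$ this map is well defined and compact. If admissible measures $\sigma_n$ have a common constant $C_0$, are supported in a common compact set and converge weakly to $\sigma$, then $\|\sigma_n-\sigma\|_*\to0$.*

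**Proof.** Let $u=\sum_{i\ge0}u_i$ be a Littlewood–Paley decomposition. Then $u_i=\Phi_i*u_i$ with rapidly decaying kernels at scale $2^{-i}$, and $|\Phi_i|*|\sigma|\le C2^i$. The Cauchy–Schwarz inequality gives
$$\|u_i\|_{L^2(|\sigma|)}\le C2^{i/2}\|u_i\|_{L^2}\le C2^{-i/2}\|u\|_{H^1}.$$
On the unit ball of $H^1$, the sums over $i>I$ are therefore uniformly small in $L^2(|\sigma|)$ and in $L^2(|\sigma_n|)$. The sums over $i\le I$ are bounded in $C^1$, so they and their products form precompact families of continuous functions on compact sets. Weak convergence of measures is uniform on such families. Both assertions follow. ⊠

### 2.2. Guided and evanescent components

The function $\varphi(z)=e^{-|z|}$ is the normalized eigenfunction of $-\partial_z^2-2\delta(z)$ with eigenvalue $-1$. This operator is nonnegative on the orthogonal complement of $\varphi$. Put
$$\Pi u(x)=\int u(x,z)\varphi(z)\,dz,\qquad Qu=u-\varphi\,\Pi u,$$
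and extend both maps to $H^{-1}$ by duality. Fix $E=-\kappa^2\in(-1,0)$ and let $k=\sqrt{1-\kappa^2}$.

On $QH^1$, the form $\mathfrak q[v]=\|\nabla v\|^2-\int v^2d\mu_0+\kappa^2\|v\|^2$ is at least $\kappa^2\|v\|^2$. Hence it is equivalent there to $\|v\|_{H^1}^2$. For $F\in H^{-1}$ define $\mathcal RF\in QH^1$ by $\mathfrak q(\mathcal RF,v)=\langle F,v\rangle$ for all $v\in QH^1$. Then $(-\Delta-\mu_0-E)\mathcal RF=QF$, and
$$\|\mathcal RF\|_{H^1(Z_L)}\le C_Le^{-\kappa R/2}\|F\|_{H^{-1}}\qquad\text{if }\operatorname{supp}F\subset\{|x|\ge R\}.\tag{2.1}$$
To prove (2.1), let $u=\mathcal RF$ and $\psi=\frac\kappa2\max(R-1-|x|,0)$. Since $Q$ commutes with functions of $x$, we may test with $e^{2\psi}u$. This gives
$$\tfrac34\mathfrak q[e^\psi u]\le\mathfrak q[e^\psi u]-\||\nabla\psi|e^\psi u\|^2=\langle F,e^\psi u\rangle,$$
which implies (2.1).

Let $G$ be the real part of the outgoing fundamental solution of $-\Delta_x-k^2$ in $\mathbb R^d$. It is radial, and each of its derivatives is bounded for $|x|\ge1$. For $F\in H^{-1}$ supported in some $Z_L$ we set
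$$\mathcal GF=\mathcal RF+\varphi\,(G*\Pi F).\tag{2.2}$$
This function lies in $H^1(Z_{L'})$ for every $L'$ and solves $(-\Delta-\mu_0-E)\mathcal GF=F$. The operator $\mathcal G$ is real and symmetric. It commutes with $O(d)$ and with the reflection $z\mapsto-z$. On odd $F$ it equals $(-\Delta+\kappa^2)^{-1}$.

### 2.3. The criterion

**Proposition 2.** *Let $u\ne0$ solve $u=\mathcal G((\mu_f-\mu_0)u)$. If*
$$G*\Pi((\mu_f-\mu_0)u)=0\quad\text{outside a ball},\tag{2.3}$$
*then $E$ is an eigenvalue of $H_f$ with eigenfunction $u$.*

**Proof.** By (2.3), both terms in (2.2) belong to $H^1(\mathbb R^{d+1})$. The equation $(-\Delta-\mu_f-E)u=0$ is then (1.2). ⊠

Condition (2.3) forces the Fourier transform of $\Pi((\mu_f-\mu_0)u)$ to vanish on the sphere $|\xi|=k$. For $d\ge2$ this amounts to infinitely many equations.

## 3. The limit problem

### 3.1. A hyperplane with fins

Fix distinct energies $E_j=-\kappa_j^2\in(-1,0)$, $j=1,\dots,M$. The objects of Section 2.2 at energy $E_j$ carry the index $j$. We treat two settings at once.

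- **(I)** $M=1$, and no symmetry is imposed. A function $g\in C_c^\infty(\mathbb R^d)$ supported in $\{|x|<r_0\}$ is given.
- **(II)** $M\ge1$, all functions and measures are radial, $g=0$ and $r_0=1$.

Let $\ell>0$ and $D>3r_0+3$. Denote by $\omega_i$ the area measure of the *fin* $\Sigma_i=\{|x|=iD,\ |z|<\ell\}$, $i=1,\dots,M$. Take a nonzero radial $p\in C_c^\infty(\{D/3<|x|<2D/3\})$ and put
$$\sigma(m)=\sum_{i=1}^Mm_i\omega_i+s\,p(x)^2\delta(z),\qquad m\in\mathbb R^M.$$

**Proposition 3.** *One can choose $\ell$, $D$, $s>0$ and $m^0\in(4,\infty)^M$ with the following properties, where $\sigma^0=\sigma(m^0)$. For each $j$, the solutions of*
$$u=\mathcal G_j(\sigma^0u)\tag{3.1}$$
*are the multiples of one nonzero function $u_j$, which is radial and odd in $z$. The matrix $J=(J_{ji})$ with entries $J_{ji}=\int u_j^2\,d\omega_i$ is invertible.*

**Proof.** The odd and even parts of a solution satisfy (3.1) separately.

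*Odd radial solutions.* These do not depend on $s$. Put $v_i(z)=(iD)^{(d-1)/2}u|_{\Sigma_i}(z)$ for $z\in(0,\ell)$. The sine transform in $z$ turns the equation $u=\mathcal G(\sigma(m)u)$ into
$$v_i=\sum_l\mathcal B_{il}(\kappa)\,m_lv_l\qquad\text{in }L^2(0,\ell).$$
Here $\mathcal B_{il}(\kappa)$ is the compression to $L^2(0,\ell)$ of the sine multiplier $\gamma_t(iD,lD)$. The variable $\zeta$ is dual to $z$, $t=\sqrt{\kappa^2+\zeta^2}$, $\nu=d/2-1$, and for $r\le r'$
$$\gamma_t(r,r')=\gamma_t(r',r)=\sqrt{rr'}\,I_\nu(tr)K_\nu(tr')=\frac{e^{-t(r'-r)}}{2t}\Big(1+O\Big(\frac1{tr}\Big)\Big)\quad(tr\ge1).$$
Thus $\mathcal B_{il}(\kappa)\to\delta_{il}\mathcal B(\kappa)$ in norm as $D\to\infty$. The limit has multiplier $1/(2t)$ and the positive kernel
$$(2\pi)^{-1}\big(K_0(\kappa|z-z'|)-K_0(\kappa(z+z'))\big).$$

Let $\lambda_1(\kappa)\ge\lambda_2(\kappa)\ge\dots$ be the eigenvalues of $\mathcal B(\kappa)$. The multiplier strictly decreases in $\kappa$, and so does $\lambda_1$. As $\ell\to0$, the operator $\ell^{-1}\mathcal B(\kappa)$, rescaled to $(0,1)$, converges in the Hilbert–Schmidt norm. The limit has kernel $(2\pi)^{-1}\ln\frac{z+z'}{|z-z'|}$.

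By the Perron–Frobenius theorem [17, Thm XIII.43], the largest eigenvalue of a compact nonnegative operator with a positive kernel is simple and has a positive eigenfunction. We can therefore fix $\ell$ so small that
$$\lambda_2(\kappa_j)<\lambda_1(\kappa_i)<1/4\qquad\text{for all }i,j.$$
Set $m_i^\infty=1/\lambda_1(\kappa_i)>4$. Then $1$ is a simple eigenvalue of $\bigoplus_im_i^\infty\mathcal B(\kappa_j)$, and its eigenvector lies in the $j$th summand.

For $m$ near $m^\infty$ and large $D$, the self-adjoint operator $(\sqrt{m_im_l}\,\mathcal B_{il}(\kappa_j))_{i,l}$ has exactly one eigenvalue $\Lambda_j(m,D)$ near $1$, and it is simple. As $D\to\infty$, it converges to $m_j\lambda_1(\kappa_j)$ together with its derivatives in $m$. The inverse function theorem gives $m^0$, tending to $m^\infty$, such that $\Lambda_j(m^0,D)=1$ for all $j$. The eigenvectors converge too. After a normalization of its rows, $J$ thus tends to the identity. We fix a large $D$.

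*Other odd solutions in setting (I).* The operator $(-\Delta+\kappa_1^2)^{-1}$ on odd functions induces a compact operator with positive kernel on $L^2(\Sigma_1\cap\{z>0\})$. Its largest eigenvalue is simple and has a positive, hence radial, eigenfunction. It therefore equals the largest radial eigenvalue, which is $1/m_1^0$. So no further odd solutions exist.

*Even solutions.* Let $s$ be nonreal, and let $u$ be an even complex solution. With $F=\sigma^0u$, the number $\langle\overline F,\mathcal G_jF\rangle=\int|u|^2d\overline{\sigma^0}$ is real. Hence $u(x,0)=0$ wherever $p\ne0$.

Near such points $u$ solves $\Delta u=\kappa_j^2u$ across the hyperplane. Being even, it has zero Cauchy data there. The half-space $z>0$ with the closed fins removed is connected, so $u=0$ by analyticity.

The entire family $s\mapsto I-\mathcal G_j\sigma^0$ of compact perturbations of the identity is thus invertible on even functions for nonreal $s$. By the analytic Fredholm theorem [17, Thm VI.14], it is invertible outside a discrete set. We choose $s>0$ outside these $M$ sets. ⊠

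From now on $\ell,D,s,m^0$ are fixed. We normalize $\int u_j^2d\sigma^0=1$ and put $R_0=MD+2$.

### 3.2. Behavior at infinity

For $r=|x|>MD$ the function $u_j$ is smooth. Let $b_j(r)=\partial_zu_j(x,0)$.

**Proposition 4.** *For large $R$ we have $b_j(R)\ne0$. As $R\to\infty$, the ratio $b_j(R+\xi)/b_j(R)$ tends to $e^{-\kappa_j\xi}$ in $C^n[0,1]$ for every $n$.*

**Proof.** In the notation of the previous proof, for $r>MD$,
$$u_j=\frac2\pi\int_0^\infty\sin(\zeta z)\,r^{-\nu}K_\nu(tr)\,c(\zeta)\,d\zeta,\qquad c(\zeta)=\sum_im_i^0\sqrt{iD}\,I_\nu(tiD)\int_0^\ell\sin(\zeta z')v_i(z')\,dz'.$$
The function $c$ is real analytic on $\mathbb R$, and $|c|\le Ce^{tMD}$. It is not identically zero, since otherwise $u_j=0$ by analyticity. So $c(\zeta)\sim c_0\zeta^a$ as $\zeta\to0$, with $c_0\neq0$. Uniformly in $t\ge\kappa_j$,
$$\partial_r^n\big(r^{-\nu}K_\nu(tr)\big)=\sqrt{\pi/(2t)}\;r^{-\nu-1/2}(-t)^ne^{-tr}(1+O(1/r)).$$
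Laplace's method gives $b_j^{(n)}(r)\sim c'(-\kappa_j)^nr^{-\beta}e^{-\kappa_jr}$, where $c'\ne0$ and $\beta$ do not depend on $n$. The assertion follows. ⊠

### 3.3. A uniquely solvable auxiliary problem

Let $F_j=\sigma^0u_j$, so that $\mathcal G_jF_j=u_j$ and $\langle F_j,u_j\rangle=1$. For $L\ge R_0$, an admissible $\sigma$ supported in $Z_L$ and $y\in H^1(Z_L)$, consider the system
$$u-\mathcal G_j(\sigma u)-\tau u_j=y,\qquad\langle F_j,u\rangle=1\tag{3.2}$$
for $(u,\tau)\in H^1(Z_L)\times\mathbb R$. Its operator is Fredholm of index zero. The symmetry of $\mathcal G_j$ gives
$$\langle F_j,u-\mathcal G_j(\sigma u)\rangle=-\int uu_j\,d(\sigma-\sigma^0).\tag{3.3}$$
For $\sigma=\sigma^0$, this identity and Proposition 3 show that the operator is injective. Hence it has a uniformly bounded inverse when $\|\sigma-\sigma^0\|_*$ is small, and the solution is locally Lipschitz in $(\sigma,y)$.

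Let $(u_j^m,\tau_j(m))$ be the solution for $L=R_0$, $\sigma=\sigma(m)$ and $y=0$. By uniqueness $u_j^m$ is odd in $z$, so $\Pi(\sigma(m)u_j^m)=0$. By (3.3),
$$\tau_j(m)=-\sum_iJ_{ji}(m_i-m_i^0)+O(|m-m^0|^2).\tag{3.4}$$

Now let $L=R_0$ and $\|\sigma-\sigma(m)\|_*\le\theta$, where $\theta$ and $|m-m^0|$ are small. Subtracting the two systems, we find that the solution of (3.2) satisfies $\|u-u_j^m\|_{H^1(Z_{R_0})}\le C(\|y\|+\theta)$ and
$$|\tau-\tau_j(m)|+\|\Pi(\sigma u)\|_{H^{-1}}\le C_1(\|y\|+\theta).\tag{3.5}$$
Here $\sigma$ is assumed to be supported in $\overline{Z_{R_0-1}}$. In (3.5) and in Section 4, $\|\cdot\|$ is the norm of $H^1(Z_{R_0})$.

## 4. Detection of trapped modes

### 4.1. The shape of the surface

We look for $f$ as a sum of three functions with disjoint supports,
$$f=\varepsilon g+f_m+h.\tag{4.1}$$
The second term imitates the fins. Let $\mathfrak M\subset(4,\infty)^M$ be a closed ball centered at $m^0$.

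**Proposition 5.** *For every $\theta>0$ there are radial functions $f_m\in C_c^\infty(\{D/3<|x|<R_0-1\})$, $m\in\mathfrak M$, with the following properties. They depend continuously on $m$ in $C^1$ and satisfy $\max|f_m|>\ell/2$. For all sufficiently small $|\varepsilon|$, the measures $\sigma_m=\mu_{\varepsilon g+f_m}-\mu_0$ satisfy*
$$\|\sigma_m-\sigma(m)\|_*\le\theta\qquad\text{for all }m\in\mathfrak M.$$

The third term in (4.1) is supported in the closure of the annulus $\mathbb A=\{R<|x|<R+1\}$, where $R\ge R_0+2$. On $\mathbb A$ put
$$\rho(x)=\operatorname{dist}(x,\partial\mathbb A),\qquad w=e^{-1/\rho}.$$
Let $Y$ and $X$ be the spaces of functions on $\mathbb R^d$ that vanish outside $\mathbb A$ and have finite norms
$$\|q\|_Y=\operatorname*{ess\,sup}_{\mathbb A}\frac{|q|}w,\qquad\|h\|_X=\sup_{\mathbb A}\Big(\frac{|h|}w+\frac{|\nabla h|}{w^{1/2}}\Big)+\|h\|_{W^{4,\infty}(\mathbb R^d)}.$$
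To first order, the displacement $h$ acts on the $j$th mode as the source $2b_jh\,\delta(z)$. The next assertion says that such sources can reproduce the radiation of arbitrary sources in $Y$.

**Proposition 6.** *For all large $R$ there is a linear operator $T:Y^M\to X\cap C^\infty(\mathbb R^d)$, continuous in the uniform norms, such that $h=T(q_1,\dots,q_M)$ satisfies*
$$G_j*(2b_jh-q_j)=0\quad\text{outside }\overline{\mathbb A},\qquad j=1,\dots,M,\tag{4.2}$$
$$\|h\|_X\le C_2\max_j\frac{\|q_j\|_Y}{|b_j(R)|}.\tag{4.3}$$
*The constant $C_2$ does not depend on $R$.*

### 4.2. Reformulation of the criterion

Put $\beta_h=\mu_h-\mu_0$, so that $\mu_f-\mu_0=\sigma_m+\beta_h$. Fix $R$ and a constant $C_*$, and let $\eta>0$ be a small parameter. Assume that
$$|m-m^0|\le\eta^{1/2},\qquad\|h\|_X\le C_*\eta,\qquad\theta\le\eta.\tag{4.4}$$
By Proposition 1, $\|\sigma_m+\beta_h-\sigma^0\|_*\to0$ uniformly as $\eta\to0$. Hence (3.2), with $L=R+3$, $\sigma=\sigma_m+\beta_h$ and $y=0$, has a unique solution $(U_j,\tau_j)$. This solution depends continuously on $(m,h)\in\mathbb R^M\times C^3$, and $U_j\to u_j$ in $H^1(Z_{R+3})$ uniformly as $\eta\to0$. We split the guided part of the source as follows:
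$$\Pi((\mu_f-\mu_0)U_j)=S_j+2b_jh+N_j,\qquad S_j=\Pi(\sigma_mU_j),\quad N_j=\Pi(\beta_hU_j)-2b_jh.\tag{4.5}$$

**Proposition 7.** *The function $N_j$ belongs to $Y$ and depends continuously, in the uniform norm, on $(m,h)\in\mathbb R^M\times C^3$. Uniformly under (4.4),*
$$\|N_j\|_Y+\big\|\mathcal R_j\big(\beta_hU_j-2b_jh\,\delta(z)\big)\big\|=o(\eta)\qquad\text{as }\eta\to0.$$

The source $S_j$ is supported in $\{|x|\le R_0-1\}$. To absorb its radiation, take a fixed smooth cut-off function $\chi$ of $|x|-R$, equal to $1$ for $|x|\le R+1/4$ and to $0$ for $|x|\ge R+3/4$. Put
$$\Xi_jS=-2\nabla\chi\cdot\nabla(G_j*S)-(\Delta\chi)\,G_j*S.$$
Since $G_j$ and its derivatives are bounded at infinity,
$$\|\Xi_jS_j\|_Y\le C_3\|S_j\|_{H^{-1}}\tag{4.6}$$
with $C_3$ independent of $R$. Moreover $S_j+\Xi_jS_j=(-\Delta-k_j^2)(\chi\,G_j*S_j)$. Convolving with $G_j$ gives
$$G_j*\Xi_jS_j=0\ \text{ for }|x|<R,\qquad G_j*(S_j+\Xi_jS_j)=0\ \text{ for }|x|>R+1.\tag{4.7}$$

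Define the map $(m,h)\mapsto(m',h')$ by
$$m'=m+J^{-1}(\tau_1,\dots,\tau_M)^\top,\qquad h'=T(\Xi_1S_1-N_1,\dots,\Xi_MS_M-N_M).\tag{4.8}$$
At a fixed point, $h$ is smooth and all $\tau_j$ vanish. Thus $U_j=\mathcal G_j((\mu_f-\mu_0)U_j)$, and $U_j\neq0$ by the normalization in (3.2). By (4.2) and (4.7),
$$G_j*(S_j+2b_jh+N_j)=G_j*(S_j+\Xi_jS_j)=0\qquad\text{for }|x|>R+1.$$
This is condition (2.3). Consequently, a fixed point of (4.8) makes all of $E_1,\dots,E_M$ eigenvalues of $H_f$.

### 4.3. Solving the fixed point equation

We choose the parameters in the order $C_*,R,\eta,\theta,\varepsilon$. First put
$$C_*=C_2(4C_1C_3+1),$$
which does not depend on $R$. Let $\eta_j=\eta|b_j(R)|$. By (2.1) and Proposition 4, the bound $\|h\|_X\le C_*\eta$ implies
$$\|\mathcal R_j(2b_jh\,\delta(z))\|\le CC_*R^{d/2}e^{-\kappa_jR/2}\,\eta_j,\tag{4.9}$$
with $C$ independent of $R$. We fix $R$ so large that Proposition 6 applies, $|b_j(R)|\le1$, and the right-hand side of (4.9) is at most $\eta_j$ for all $j$. From now on, $o(\eta)$ also means $o(\eta_j)$.

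For small $\eta$ we set $\theta=\min_j\eta_j$ and take $f_m$ and $\varepsilon$ from Proposition 5. Consider the set
$$\mathcal K=\big\{(m,h):\ |m-m^0|\le\eta^{1/2},\ \ \|h\|_X\le C_*\eta,\ \ \|\varphi\,G_j*(2b_jh)\|\le\eta_j\ \ \forall j\big\}.$$
It is nonempty, convex and compact in $\mathbb R^M\times C^3$. The last constraint limits the guided wave that the annulus sends back to the fins.

Let $(m,h)\in\mathcal K$. The restriction of $U_j$ to $Z_{R_0}$ solves (3.2) with $\sigma=\sigma_m$ and right-hand side
$$y_j=\mathcal G_j(\beta_hU_j)=\varphi\,G_j*(2b_jh)+\mathcal R_j(2b_jh\,\delta(z))+\Big[\varphi\,G_j*N_j+\mathcal R_j\big(\beta_hU_j-2b_jh\,\delta(z)\big)\Big].$$
The first two terms have norm at most $\eta_j$ each. The bracket is $o(\eta)$ by Proposition 7. Hence $\|y_j\|\le3\eta_j$ for small $\eta$, and (3.5) yields
$$|\tau_j-\tau_j(m)|+\|S_j\|_{H^{-1}}\le4C_1\eta_j.\tag{4.10}$$

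We now check the three constraints for $(m',h')$, with $\eta$ small.

1. By (3.4) and (4.10), $m'-m^0=O(\eta)$. Hence $|m'-m^0|\le\eta^{1/2}$.
2. By (4.6), (4.10) and Proposition 7, $\|\Xi_jS_j-N_j\|_Y\le(4C_1C_3+1)\eta_j$. Then (4.3) gives $\|h'\|_X\le C_*\eta$.
3. By (4.2) and (4.7), $G_j*(2b_jh')=-G_j*N_j$ for $|x|<R$. Hence $\|\varphi\,G_j*(2b_jh')\|=o(\eta)\le\eta_j$.

So (4.8) maps $\mathcal K$ into itself. By Propositions 6 and 7 it is continuous when $h'$ is measured in the uniform norm. On the compact set $\mathcal K$ this topology coincides with that of $C^3$. Schauder's theorem [12, Thm 11.1], which states that a continuous self-map of a compact convex set in a Banach space has a fixed point, now solves (4.8).

### 4.4. The main results

Settings (I) and (II) give the existence statements in the following two theorems. Propositions 5–7 and the remaining statements are proved in the next three sections.

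**Theorem 8.** *Let $d\ge1$, $\alpha>0$ and $E\in(-\alpha^2/4,0)$. Let $g\in C_c^\infty(\mathbb R^d)$ be supported in $\{|x|<r_0\}$. There is $\varepsilon_0>0$ such that, whenever $|\varepsilon|<\varepsilon_0$, some $f\in C_c^\infty(\mathbb R^d)$ satisfies*
$$f=\varepsilon g\ \text{ for }|x|<r_0,\qquad E\text{ is an eigenvalue of }H_f.$$
*For a suitable $g$ and $\varepsilon\ne0$, the identity is the only isometry of $\mathbb R^{d+1}$ that preserves $\Gamma_f$.*

**Theorem 9.** *Let $d\ge1$ and $\alpha>0$. A subset of $(-\alpha^2/4,0)$ is contained in the point spectrum of $H_f$ for some $f\in C_c^\infty(\mathbb R^d)$ if and only if it is finite. In that case $f$ and the eigenfunctions can be taken radial.*

Rotational symmetry does not protect the eigenvalues in Theorem 9. Indeed, the radial part of $H_f$ still has $[-\alpha^2/4,\infty)$ in its essential spectrum.

## 5. Equivalent sources in weighted spaces

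In this section we prove Proposition 6.

### 5.1. A continuum of waves

Consider setting (I) and omit the index $j$. We smooth a source without changing its field outside the annulus. For $n\ge2$ put
$$\mathbb A_n=\{x\in\mathbb A:\ n\le1/\rho<n+1\},\qquad r_n=1/(4n^2).$$
These shells partition $\mathbb A$. The closed $r_n$-neighborhood of $\mathbb A_n$ lies in
$$\mathbb A_n'=\{x\in\mathbb A:\ n-1<1/\rho<n+2\}.$$
On $\mathbb A_n'$ the weight $w$ varies by a factor of at most $e^3$. Each point belongs to at most three of the sets $\mathbb A'_n$.

Let $\vartheta\ge0$ be a smooth radial function with integral $1$, supported in the unit ball. Put $\vartheta_n=c_nr_n^{-d}\vartheta(\cdot/r_n)$, where $c_n\in[1,2]$ is determined by $\int\vartheta_n\cos(kx_1)\,dx=1$.

Suppose that $(\Delta+k^2)v=0$ near the closed ball of radius $r_n$ about $x$. The spherical mean of $v$ about $x$ is a regular radial solution, so it equals $v(x)$ times a function independent of $v$. Our normalization therefore gives $(\vartheta_n*v)(x)=v(x)$. In particular,
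$$\vartheta_n*G=G\qquad\text{for }|x|>r_n.\tag{5.1}$$

For $q\in Y$ define
$$\mathcal Sq=\sum_{n\ge2}\vartheta_n*(\mathbf 1_{\mathbb A_n}q).$$
The operator $\mathcal S$ is bounded in the uniform norm. For every multi-index $\beta$,
$$|\partial^\beta\mathcal Sq|\le C_\beta\,\rho^{-2|\beta|}\,w\,\|q\|_Y\quad\text{in }\mathbb A,\tag{5.2}$$
with $C_\beta$ independent of $R$. So $\mathcal Sq$ is smooth on $\mathbb R^d$ and vanishes outside $\mathbb A$. Applying (5.1) term by term, we get $G*\mathcal Sq=G*q$ outside $\overline{\mathbb A}$.

We set $Tq=\mathcal Sq/(2b)$. Then (4.2) holds. By Proposition 4, each derivative of $b(R)/b$ is bounded on $\mathbb A$ uniformly for large $R$. Together with (5.2), this proves (4.3).

### 5.2. Several energies

Consider setting (II). For $x\notin\overline{\mathbb A}$, the average of $x'\mapsto G_j(x-x')$ over $O(d)$ is a radial solution of $(\Delta+k_j^2)v=0$ in $\mathbb A$. Hence (4.2) holds as soon as $2b_jh-q_j$ is orthogonal to all such solutions.

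Write $r=R+\xi$, and take the solutions $v_j^1,v_j^2$ with Cauchy data $(1,0)$ and $(0,k_j)$ at $\xi=0$. As $R\to\infty$, they converge uniformly on $[0,1]$ to $\cos k_j\xi$ and $\sin k_j\xi$. The orthogonality conditions are the $2M$ equations
$$\int_0^12h\,\frac{b_j(R+\xi)}{b_j(R)}\,v_j^a\,\Big(1+\frac\xi R\Big)^{d-1}d\xi=\frac1{b_j(R)}\int_0^1q_jv_j^a\,\Big(1+\frac\xi R\Big)^{d-1}d\xi,\qquad a=1,2.$$
By Proposition 4, the factors multiplying $2h$ converge uniformly to $e^{-\kappa_j\xi}\cos k_j\xi$ and $e^{-\kappa_j\xi}\sin k_j\xi$. These $2M$ functions are linearly independent on $(1/4,3/4)$.

Choose a $2M$-dimensional subspace of $C_c^\infty(1/4,3/4)$ on which the limit system is uniquely solvable. For large $R$, the system above is then uniquely solvable in this subspace, with a uniformly bounded inverse. This defines $T$ and proves (4.3). ⊠

## 6. Justification of the approximations

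### 6.1. Graphs that approximate the fins

We prove Proposition 5. Thin folds of the graph produce the fins, and rapid corrugation increases the area density by a prescribed amount.

Take $\psi\in C_c^\infty(0,1)$ that passes monotonically from $0$ to $1$, then to $-1$, and then back to $0$. Put
$$\psi_{i,n}(r)=\ell\,\psi(n(r-iD)),\qquad\Psi_n=\sum_i\psi_{i,n}.$$
The function $\mathcal M(c)=\frac1{2\pi}\int_0^{2\pi}|1+c\cos t|\,dt$ is an increasing homeomorphism of $[1,\infty)$. Let $c_i=\mathcal M^{-1}(m_i/4)$.

The function $\mathcal N(a)=\frac1{2\pi}\int_0^{2\pi}(1+a\cos^2t)^{1/2}dt-1$ maps $[0,\infty)$ onto itself and has positive derivative. So there is a function $p_1$, equal to $p$ times a smooth positive radial function, with $2\mathcal N(p_1^2)=sp^2$. Define
$$A_{m,n}=p_1+\sum_ic_i\psi_{i,n}',\qquad f_{m,n,N}=\Psi_n(r)+N^{-1}A_{m,n}(r)\sin Nr.$$

First fix $n$ and let $N\to\infty$. The functions $f_{m,n,N}$ are uniformly Lipschitz and converge uniformly to $\Psi_n$. Their radial derivatives equal $\Psi_n'+A_{m,n}\cos Nr+O(1/N)$. Hence $\mu_{f_{m,n,N}}$ converges weakly to a measure $\nu_{m,n}$ on the graph of $\Psi_n$, whose density with respect to $dx$ is
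$$\frac1\pi\int_0^{2\pi}\big(1+(\Psi_n'+A_{m,n}\cos t)^2\big)^{1/2}dt.$$
This density equals $2+sp^2$ outside the shells $iD<r<iD+1/n$. On the $i$th shell it equals $2\mathcal M(c_i)|\psi_{i,n}'|+O(1)$.

Now let $n\to\infty$. The function $\psi_{i,n}$ crosses almost every level in $(-\ell,\ell)$ twice, and $4\mathcal M(c_i)=m_i$. Therefore $\nu_{m,n}-\mu_0\to\sigma(m)$ weakly.

The admissibility constants stay bounded in this limit. Indeed, $\nu_{m,n}\le C\mu_{\Psi_n}$. The non-flat part of the profile of $\Psi_n$ consists of $3M$ monotone arcs in $r\ge D$, and their length inside a disk is at most a constant times its radius.

Both limit passages remain valid when $m$ runs through a convergent sequence. By Proposition 1, they hold in $\|\cdot\|_*$ uniformly on $\mathfrak M$. We take $f_m=f_{m,n,N}$, choosing first $n$ and then $N$ large. Finally, $\|\mu_{\varepsilon g}-\mu_0\|_*\to0$ as $\varepsilon\to0$, again by Proposition 1. ⊠

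### 6.2. The source created by the displacement

We prove Proposition 7. Put
$$V=\{R-1<|x|<R+2,\ |z|<1\},\qquad V'=\{R-\tfrac12<|x|<R+\tfrac32,\ |z|<\tfrac12\}.$$
Let $\|h\|_{C^3}\le1/4$, and define
$$a_h=(1+|\nabla h|^2)^{1/2},\qquad\Theta_h=|z-h(x)|/a_h(x).$$
Direct differentiation gives $\Delta\Theta_h=\mu_h+W_h$. The functions $W_h$ and $\nabla\Theta_h$ are bounded in $V$ uniformly in $h$.

Suppose that $v\in H^1(V)$ solves $(-\Delta-\mu_h-E)v=0$. In the equation for $\widetilde v=e^{\Theta_h}v$ the singular terms cancel:
$$\Delta\widetilde v=2\nabla\Theta_h\cdot\nabla\widetilde v+(W_h-|\nabla\Theta_h|^2-E)\,\widetilde v.$$
Repeated use of the interior $W^{2,p}$ estimate for the Laplacian [12, Ch. 9] and of Sobolev's embedding yields
$$\|\widetilde v\|_{C^{1,1/2}(\overline{V'})}\le C\|v\|_{H^1(V)},\tag{6.1}$$
with $C$ independent of $h$.

This applies to $U_j$, because $\sigma_m$ and $F_j$ are supported away from $V$. As $\eta\to0$, the functions $\widetilde U_j=e^{\Theta_h}U_j$ converge to $e^{|z|}u_j$ in $L^2(V)$. By (6.1), they converge in $C^1(\overline{V'})$. In the same way, $\widetilde U_j$ depends continuously on $(m,h)$ in $C^1(\overline{V'})$.

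At $z=0$, the limit $e^{|z|}u_j$ vanishes and its $z$-derivative equals $b_j$. Since $U_j(x,h)=\widetilde U_j(x,h)$ and $U_j(x,0)=e^{-|h|/a_h}\widetilde U_j(x,0)$, we obtain
$$U_j(x,h(x))=o(1),\qquad U_j(x,h(x))-U_j(x,0)=(b_j+o(1))\,h(x),$$
uniformly for $x\in\mathbb A$. Consequently, for every Lipschitz function $\phi$ on $V'$,
$$U_j(x,h)\phi(x,h)a_h-U_j(x,0)\phi(x,0)=b_jh\,\phi(x,0)+o(1)\big(|h|+|\nabla h|^2\big)\|\phi\|_{W^{1,\infty}(V')}.\tag{6.2}$$
Twice the integral of the left-hand side over $\mathbb A$ is $\langle\beta_hU_j,\phi\rangle$. By (4.4), $|h|+|\nabla h|^2\le C\eta w$.

For $\phi=\varphi(z)$, twice the left-hand side of (6.2) is the function $\Pi(\beta_hU_j)$. This proves $\|N_j\|_Y=o(\eta)$ and the continuity of $N_j$.

It remains to estimate $\mathcal R_jF$ for $F=\beta_hU_j-2b_jh\,\delta(z)$. By duality and the symmetry of $\mathcal R_j$,
$$\|\mathcal R_jF\|_{H^1(Z_{R_0})}\le\sup|\langle F,\mathcal R_jF'\rangle|,$$
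where $F'$ runs over the elements of the unit ball of $H^{-1}$ supported in $\overline{Z_{R_0}}$. Since $QF'$ vanishes for $|x|>R_0$, the function $\phi=\mathcal R_jF'$ solves $(-\Delta-\mu_0-E_j)\phi=0$ in $V$. By (6.1) with $h=0$, it is bounded in $W^{1,\infty}(V')$ uniformly in $F'$. Integrating (6.2) shows that the supremum is $o(\eta)$. ⊠

## 7. The assertions on symmetry and finiteness

### 7.1. Absence of symmetry

Let $f$ be the function (4.1), with $\eta$ and $\varepsilon\neq0$ so small that $|h|<\ell/2$ and $|\varepsilon g|<\ell/2$. An isometry that preserves $\Gamma_f$ preserves the hyperplane $z=0$. It therefore has the form $(x,z)\mapsto(Ox+a,\pm z)$ with $O\in O(d)$, and $f(Ox+a)=\pm f(x)$.

The set $\{|f|>\ell/2\}=\{|f_m|>\ell/2\}$ is nonempty, open, bounded and radial. Its barycenter is fixed by the isometry, so $a=0$. It follows that $g(Ox)=\pm g(x)$.

Take for $g$ a sum of $d$ nonnegative bumps, each positive on one of $d$ disjoint open balls and each with a unique maximum point. Choose these points linearly independent and the maximal values distinct. Then the sign is $+$, and $O$ fixes all $d$ points. Hence the isometry is the identity, and Theorem 8 is proved. ⊠

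### 7.2. The number of embedded eigenvalues

Let $f$ be any function in $C_c^\infty(\mathbb R^d)$. Choose $L$ such that $f$ is supported in $\{|x|<L\}$ and $|f|<L$.

If $u$ is an eigenfunction with eigenvalue $E\in(-1,0)$, then $\Pi u$ is square integrable and solves $(\Delta+1+E)\Pi u=0$ for $|x|>L$. By Rellich's theorem [18], a square integrable solution of the Helmholtz equation outside a ball is zero. For $d=1$ this is elementary. Thus $\Pi u=0$ for $|x|>L$.

Let $v\ne0$ be a finite linear combination of such eigenfunctions. Then
$$\int|\nabla v|^2-\int v^2\,d\mu_f<0.$$
The region $|x|>L$ contributes a nonnegative amount, because there $v(x,\cdot)$ is orthogonal to $\varphi$. So does the region $|x|<L$, $|z|>L$. Hence the same form, restricted to the bounded cylinder $\{|x|<L,\ |z|<L\}$, is negative at $v$.

On the space $H^1$ of this cylinder the form is bounded below and has discrete spectrum. Its negative subspaces therefore have bounded dimension. So $H_f$ has finitely many eigenvalues in $(-1,0)$, counted with multiplicity. Theorem 9 is proved. ⊠

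## 8. Generalizations and remaining questions

### 8.1. Other local defects

Section 4 uses only three properties of the measures $\sigma_m$: their support, their continuity in $m$, and the bound $\|\sigma_m-\sigma(m)\|_*\le\theta$. In setting (I) we may therefore add any admissible measure in $Z_{R_0-1}$ whose norm $\|\cdot\|_*$ is sufficiently small. Examples are a weak potential, a local variation of $\alpha$, and a small hole in the surface. A new choice of $m$ and $h$ restores the eigenvalue at exactly the same energy.

### 8.2. What is not covered

We prescribe several energies only for radial graphs. For $d\ge2$, removing this symmetry would require one displacement to cancel several continua of waves, and we have not proved the corresponding version of Proposition 6.

The operator $H_f$ may have embedded eigenvalues besides the prescribed ones. Our graphs also have steep folds, and we do not know whether a compact deformation of small slope can support an eigenvalue in $(-\alpha^2/4,0)$.
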